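\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hq}{\hat q}
\newcommand{\eps}{\varepsilon}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cR{\mathcal{R}}
\def\cS{\mathcal{S}}
\def\cV{\mathcal{V}}
\def\cZ{\mathcal{Z}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Simple Zeros]{Simple Zeros of Odd Modular $L$-functions at the Central Point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
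We show that for every large prime $q$, more than $89.2\%$ of the odd newforms of weight $2$ and level $q$ have an $L$-function with a simple zero at the central point. This improves the proportion $\frac78$ of Kowalski, Michel and VanderKam, and it implies that the rank of $J_0(q)$ is at least $0.446$ times its dimension. We use a mollifier of length $q^{2/3}$ without computing the corresponding second moment. The terms which are too long for the trace formula are rewritten as products of two shorter Dirichlet polynomials, by an identity modelled on the hook characters of the orthogonal group. The proof uses the recently announced zero-free half-plane for Dirichlet $L$-functions.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Setup and Main Result}

Let $q$ be a prime and let $\cF(q)$ be the set of normalized newforms $f(z)=\sum_n\sqrt n\,\lambda_f(n)e(nz)$ of weight $2$ for $\Gamma_0(q)$. We put $\hq=\sqrt q/2\pi$. The $L$-function $L(s,f)=\sum_n\lambda_f(n)n^{-s}$ satisfies
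\begin{align}\label{FE}
\Lambda(s,f):=\hq^{\,s}\,\Gamma(1+s)L(\tfrac12+s,f)=\epsilon_f\Lambda(-s,f),\qquad \epsilon_f=\sqrt q\,\lambda_f(q)=\pm1.
\end{align}
We write $\cF^-(q)$ for the set of odd forms, which are those with $\epsilon_f=-1$. Then $|\cF^-(q)|\sim\frac12|\cF(q)|\sim q/24$. The $L$-function of an odd form vanishes at $s=\frac12$, and Brumer \cite{Br} and Murty \cite{Mu} conjectured that this zero is simple for almost all of them.

VanderKam \cite{V} and Kowalski and Michel \cite{KM} proved that the zero is simple for a positive proportion of the odd forms, the proportion in \cite{KM} being $\frac{19}{27}$. Kowalski, Michel and VanderKam \cite{KMV} then obtained $\frac78$, using a mollifier of length $q^{1/2-\eps}$. The same length gives the proportion $\frac12$ of Iwaniec and Sarnak \cite{IS} for the non-vanishing of even forms, and the constant $\frac78$ also appears in the work of Soundararajan \cite{So} on quadratic characters.

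More is known conditionally. Under the Generalized Riemann Hypothesis, Iwaniec, Luo and Sarnak \cite{ILS} obtained $\frac{15}{16}$, and Chandee, Li and Milinovich \cite{CLM} go further after averaging over the level. Bui, Pratt and Zaharescu \cite{BPZ} proved the conjecture for certain levels under the assumption that Landau--Siegel zeros exist.

In this paper, we go beyond $\frac78$ for every large prime level.

\begin{thm}\label{MainThm}
As $q$ tends to infinity through the primes, we have
$$\liminf_{q\to\infty}\frac{|\{f\in\cF^-(q):L'(\frac12,f)\neq0\}|}{|\cF^-(q)|}\geq0.8923.$$
\end{thm}

\begin{cor}\label{coro}
For every sufficiently large prime $q$, the Jacobian $J_0(q)$ of $X_0(q)$ satisfies
$$\operatorname{rank}J_0(q)(\Q)\geq0.446\,\dim J_0(q).$$
\end{cor}

\begin{rem}
One input to the proof is a recent preprint, namely the quasi-Riemann hypothesis for Dirichlet $L$-functions \cite{O}, stated below as Theorem \ref{QRH}. Any fixed zero-free half-plane is enough, and it is used only in Lemmas \ref{LargeValues} and \ref{MainTermLem}. We assume nothing about the zeros of $L(s,f)$. The constant in Theorem \ref{MainThm} has not been optimized, as we chose parameters for which the final computation can be checked by hand. The full conjecture remains open.
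\end{rem}

The usual approach is to apply the Cauchy--Schwarz inequality to the first two moments of $L'(\frac12,f)M(f)$, where $M(f)$ is a mollifier. We refer to \v Cech and Matom\"aki \cite{CM} for a study of its limits. Here we take a mollifier of length about $q^{2/3}$, so that the product is too long for the Petersson formula to give its mean square. However, the terms of length greater than $q$ carry a small weight. We write them as an integral of products of two polynomials of length less than $q$, and we bound them in $L^1$ instead of $L^2$. The cost turns out to be less than the gain from the longer mollifier. Enlarging a support at the price of discarding some terms is also the principle of the $\eps$-trick for the Selberg sieve \cite{Po}.

\subsection{Random Matrix Model}\label{RMT}

We describe the argument for matrices first. This serves as motivation only, and it is not used in the proofs.

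For $U\in SO(2N+1)$, the function $\Lambda_U(x)=e^{(N+1/2)x}\det(1-e^{-x}U)$ is odd. For a half-integer $p\geq N+\frac12$, division with remainder gives
\begin{align}\label{division}
\sinh(px)\equiv\sum_{r}H(p,r)\sinh(rx)\pmod{\Lambda_U(x)},
\end{align}
where $r$ runs over the half-integers in $(0,N)$. The quotient plays the role of a mollifier. By Cramer's rule and the Weyl character formula, $\pm H(p,r)$ is the irreducible character attached to a hook with $p-r$ boxes. In particular, the $H(p,r)$ are orthonormal.

We rescale so that $N+\frac12$ becomes $1$. Then $H$ is a white noise on the strip
$$\Sigma=\{(p,r):p>1,\ 0<r<1\},$$
and $H(p,r)$ corresponds to a Dirichlet polynomial of length $q^{(p-r)/2}$. If $\Lambda_U'(0)=0$, then differentiating \eqref{division} gives
\begin{align}\label{linear}
\int_0^1rH(p,r)\,dr=p.
\end{align}
Hence, for any function $\gamma$, the quantity $1-\int p\gamma(p)\,dp+\iint r\gamma(p)H(p,r)\,dr\,dp$ is equal to $1$ whenever the zero is multiple. Its mean square is $(1-\int p\gamma)^2+\frac13\int\gamma^2$. The minimum over $\gamma$ supported in $[1,2]$ is $\frac18$, which is the bound of \cite{KMV}.

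When $p$ is slightly larger than $2$, only the range $r<p-2$ of \eqref{linear} is too long, and the weight $r$ is small there. To treat it, we multiply \eqref{division} by $2\cosh(bx)$ and reduce once more. Extending $H$ to all $p$ by \eqref{division}, this gives
\begin{align}\label{quadratic}
H(p+b,r)+H(p-b,r)=\int_0^1H(p,r')\big(H(r'+b,r)+H(r'-b,r)\big)\,dr',
\end{align}
which expresses a long hook through products of short ones. We will prove versions of the orthonormality, of \eqref{linear} and of \eqref{quadratic} for the family $\cF^-(q)$.

\subsection{Structure of the paper}

Section \ref{background} collects the tools we need and defines the arithmetic analogue of $H$. Its covariance is computed in Section \ref{section-moment}. In Section \ref{section-quadratic} we prove the analogue of \eqref{quadratic} and deduce a constraint on the forms with a multiple zero. Theorem \ref{MainThm} and Corollary \ref{coro} are proved in Section \ref{section-proof}.

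Throughout, $\cL=\log\hq$, and $\eps>0$ is arbitrarily small and may change from line to line. A quantity is \emph{negligible} if it is $O(q^{-A})$ for every $A$. Since $p$ is a real variable, we denote primes by $\varpi$.

\section{Background on $L$-functions}\label{background}

\subsection{Averages over the Family}

Let $\omega_f=2\pi^2/(qL(1,\mathrm{sym}^2f))$ be the harmonic weight. There are no oldforms of weight $2$ and level $q$, so the Petersson formula \cite[Chapter 14]{IK} reads
$$\sum_{f\in\cF(q)}\omega_f\lambda_f(m)\lambda_f(n)=1_{m=n}-2\pi\sum_{c\geq1}\frac{S(m,n;cq)}{cq}J_1\Big(\frac{4\pi\sqrt{mn}}{cq}\Big).$$
We write
$$\E X=2\sum_{f\in\cF^-(q)}\omega_fX_f=\sum_{f\in\cF(q)}\omega_f(1-\epsilon_f)X_f.$$

\begin{lem}\label{Petersson}
Let $b_1,b_2$ be real sequences supported on $n\leq N$, where $N\leq q/\log q$. Put $X_i=\sum_nb_i(n)\lambda_f(n)n^{-1/2}$ and $\|b_i\|^2=\sum_nb_i(n)^2/n$. Then $\E X_i^2\ll\|b_i\|^2$, and
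$$\E X_1X_2=\cD-\cR+O\Big(\frac{N\log q}{q}\|b_1\|\|b_2\|\Big),$$
where $\cD=\sum_nb_1(n)b_2(n)/n$ and
$$\cR=\frac1{\hq}\sum_{(c,q)=1}\frac1c\sum_{n_1,n_2}\frac{b_1(n_1)b_2(n_2)}{\sqrt{n_1n_2}}S(n_1,\overline qn_2;c)\,J_1\Big(\frac{2\sqrt{n_1n_2}}{c\hq}\Big).$$
\end{lem}

\begin{proof}
By Parseval's identity, the matrix $(S(m,n;cq))_{m,n\leq N}$ has norm at most $cq$. We use this and the power series of $J_1$ for $c\leq q^{10}$, and Weil's bound for larger $c$. This shows that $\sum_f\omega_fX_1X_2$ equals $\cD$ up to the stated error, and the first claim follows by positivity.

For the sum with $\epsilon_f$, we apply the Petersson formula to $\sqrt q\,\lambda_f(qn_1)\lambda_f(n_2)$. As $q\nmid n_2$, the sum $S(qn_1,n_2;cq)$ vanishes if $q\mid c$, and equals $-S(n_1,\overline qn_2;c)$ otherwise. This gives $\cR$.
\end{proof}

\subsection{Dirichlet $L$-functions}

We will expand $\cR$ in Dirichlet characters, and we need three results about them.

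\begin{thm}[\cite{O}]\label{QRH}
There is an absolute constant $\Theta<1$ such that no Dirichlet $L$-function, including $\zeta(s)$, vanishes in the half-plane $\re s>\Theta$.
\end{thm}

The second is the density estimate of Montgomery \cite[Theorem 12.2]{Mo} and Huxley \cite{Hu}. Let $N(\sigma,T,\chi)$ count the zeros of $L(s,\chi)$ with $\re s\geq\sigma$ and $|\im s|\leq T$. For $Q,T\geq1$ and $\frac12\leq\sigma\leq1$, we have
\begin{align}\label{density}
\sum_{k\leq Q}\ \sideset{}{^*}\sum_{\chi\bmod k}N(\sigma,T,\chi)\ll_\eps(Q^2T)^{\frac{12}5(1-\sigma)+\eps},
\end{align}
where the star restricts to primitive characters. The third is Gallagher's large sieve \cite[Theorem 7.17]{IK},
\begin{align}\label{largesieve}
\sum_{k\leq Q}\ \sideset{}{^*}\sum_{\chi\bmod k}\int_{-T}^T\Big|\sum_{n\leq N}a_n\chi(n)n^{-it}\Big|^2dt\ll(Q^2T+N)\sum_n|a_n|^2.
\end{align}

\subsection{Functional Equation}

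From now on $f$ is odd. We define
$$a(r)=\cL\sum_{n\geq1}\frac{\lambda_f(n)}{\sqrt n}\,n\hq^{\,r-1}\exp(-n\hq^{\,r-1}),\qquad\text{so that}\qquad\int_\R a(r)e^{rx}\,dr=\Lambda(x/\cL,f).$$
By \eqref{FE}, the function $a$ is odd. Also $a(r)\ll\cL\exp(-\frac12\hq^{\,|r|-1})$ for $|r|\geq1$. The range $|r|>1+\cL^{-1/2}$ is therefore negligible in all the integrals below, and we treat $a$ as supported in $|r|\leq1+o(1)$.

Write $1/L(s,f)=\sum_m\mu_f(m)m^{-s}$. For $m<q$, the coefficient $\mu_f(m)$ vanishes unless $m=ue^2$ with $ue$ square-free, in which case it is $\mu(u)\lambda_f(u)$. Let $P$ be the Taylor polynomial of degree $100$ of $1/\Gamma(1+s)$ at $s=0$. We define a distribution $h$, supported in $p\geq1$, by
$$\int h(p)g(p)\,dp=\sum_{m\geq1}\frac{\mu_f(m)}{\sqrt m}\,\big(P(-\cL^{-1}\partial_p)g\big)\Big(1+\frac{\log m}{\cL}\Big).$$
For a smooth function $K$, we put
$$\Psi[K]=\iint K(p,r)h(p)a(r)\,dp\,dr.$$
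This vanishes when $K$ is even in $r$. A \emph{test function} is a real smooth function with compact support.

\begin{lem}\label{PsiLem}
\begin{enumerate}
\item If $K$ does not depend on $f$ and vanishes for $p\geq\frac52$, then $\E|\Psi[K]|\ll\cL^3\|K\|_{C^{100}}$.
\item If $g$ is a test function on $\R$, then $\Psi[g(p-r)]$ does not depend on $f$, and it equals $g(0)+O(\cL^{-100})$. The implied constant depends only on the support of $g$ and on finitely many derivatives.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), we use that $a$ is odd to restrict to $r\geq0$. For each such $r$, Lemma \ref{Petersson} bounds the mean squares of $a(r)$ and of $\int K(p,\pm r)h(p)\,dp$ by $O(\cL^2)$ and $O(\cL^3\|K\|_{C^{100}}^2)$ respectively. We conclude by the Cauchy--Schwarz inequality.

For (2), write $g(t)=\frac1{2\pi i}\int_{(\cL)}\hat g(x)e^{-tx}\,dx$. The $L$-functions cancel, and
$$\Psi[g(p-r)]=\frac1{2\pi i}\int_{(\cL)}\hat g(x)P(x/\cL)\Gamma(1+x/\cL)\,dx.$$
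We move to the imaginary axis, where $P(s)\Gamma(1+s)=1+O(|s|^{100})$.
\end{proof}

\subsection{The Remainder}

The analogue of the remainder in \eqref{division} is the distribution
\begin{align}\label{defH}
H(p,r)=\delta(p-r)-\int_0^\infty h(p-u)a(r-u)\,du.
\end{align}
We apply it only to functions $\phi(p,r)$ which are odd in $r$, and we call these \emph{odd}. Thus
$$H[\phi]=\int_\R\phi(p,p)\,dp-\Psi[K_\phi],\qquad K_\phi(p,r)=\int_0^\infty\phi(p+u,r+u)\,du.$$
Notice that $H(p,r)=\delta(p-r)$ for $p<1$. For $p\geq1$, it is supported in $|r|\leq p+o(1)$.

\begin{lem}\label{HLem}
Let $\phi$ be an odd test function supported in $0<p<\frac52$.
\begin{enumerate}
\item If $\phi$ is supported in $|r|>1$, then $H[\phi]\ll\cL^{-100}$, and $H[\phi]$ is independent of $f$ up to a negligible error.
\item If $\phi(p,r)=r\gamma(p)$ in a neighbourhood of $|r|\leq1$ and $L'(\frac12,f)=0$, then $H[\phi]=\int p\gamma(p)\,dp+O(\cL^{-100})$.
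\end{enumerate}
\end{lem}

\begin{proof}
In case (1), we have $K_\phi(p,r)=g(p-r)$ for $|r|\leq1+o(1)$, where $g(t)=\int_1^\infty\phi(t+u,u)\,du$. Since $g(0)=\int\phi(p,p)\,dp$, the claim follows from Lemma \ref{PsiLem}(2).

In case (2), we may assume by (1) that $\phi=r\gamma(p)$ for $|r|\leq5$. Then $K_\phi$ is a polynomial of degree at most $1$ in $r$ on the support of $h(p)a(r)$. But $\int a(r)\,dr=0$ and $\int ra(r)\,dr=\Lambda'(0,f)/\cL=0$, so $\Psi[K_\phi]$ is negligible.
\end{proof}

\section{The Second Moment}\label{section-moment}

\subsection{Covariance of the Remainder}

We define
$$\Omega=\{(p,r):0<p<\tfrac{33}{14},\ p-|r|<2\},\qquad\cV=\R\one\oplus L^2(\Sigma\cap\Omega),$$
where $\one$ is a unit vector orthogonal to $L^2(\Sigma\cap\Omega)$. To an odd test function $\phi$ supported in $\Omega$, we attach the vector
$$\iota\phi=\Big(\int_0^1\phi(p,p)\,dp\Big)\one+\phi|_\Sigma.$$
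These vectors are dense in $\cV$. The goal of this section is the following orthonormality relation.

\begin{prop}\label{Covariance}
Fix an integer $\ell\geq1$ and odd test functions $\phi_1,\phi_2$ supported in $\Omega$. Then
$$\lim_{q\to\infty}\E\big(\lambda_f(\ell)H[\phi_1]H[\phi_2]\big)=1_{\ell=1}\langle\iota\phi_1,\iota\phi_2\rangle.$$
Moreover, for each compact subset of $\Omega$ there is an $A$ such that $\E H[\phi]^2\ll\|\phi\|_{C^A}^2$, uniformly in large $q$ and in the odd $\phi$ supported there.
\end{prop}

We start by writing $\Psi[K_\phi]$ as a Dirichlet polynomial. Cutting smoothly near $r=0$, we write $\phi(p,r)=\phi^+(p,r)-\phi^+(p,-r)$, where $\phi^+$ is a test function supported in
\begin{align}\label{support}
p\leq\tfrac{33}{14}-3\eta,\qquad p-r\leq2-3\eta
\end{align}
for a fixed small $\eta>0$. The function
$$K^+(p,r)=\int_0^\infty\big(\phi^+(p+u,r+u)+\phi^+(p+u,r-u)\big)\,du$$
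is also supported in \eqref{support}, and $K^+-K_\phi$ is even in $r$. Hence
$$\Psi[K_\phi]=\sum_{m,n}\frac{\mu_f(m)\lambda_f(n)}{\sqrt{mn}}k(m,n),$$
where
$$k(m,n)=\int_0^\infty\big(P(-\cL^{-1}\partial_p)K^+\big)\Big(1+\frac{\log m}{\cL},1-\frac{\log(n/y)}{\cL}\Big)e^{-y}\,dy.$$
This weight vanishes for $m>q^{19/28-\eta}$, it is negligible for $\ell mn>q^{1-\eta}$, and $m^in^j\partial_m^i\partial_n^jk\ll_{i,j}1$. By the Hecke relations, $\Psi[K_\phi]$ equals $\sum_nb(n)\lambda_f(n)n^{-1/2}$ up to a negligible error, where
\begin{align}\label{defb}
b(n)=\sum_{d,e}\frac{\mu(d)}{de}\sum_{uv=n}\mu(u)\mu^2(ude)\,k(ude^2,vd)\ll q^\eps.
\end{align}
Multiplying by $\lambda_f(\ell)$ replaces $b(n)$ by
\begin{align}\label{twist}
\sum_{\ell_1\ell_2=\ell,\ \ell_2\mid n}(\ell_2/\ell_1)^{1/2}\,b(\ell_1n/\ell_2).
\end{align}
Let $b_1$ and $b_2$ be the coefficients of $\lambda_f(\ell)\Psi[K_{\phi_1}]$ and $\Psi[K_{\phi_2}]$. Then Lemma \ref{Petersson} gives
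\begin{align}\label{DminusR}
\E\big(\lambda_f(\ell)\Psi[K_{\phi_1}]\Psi[K_{\phi_2}]\big)=\cD-\cR+o(1).
\end{align}
Every estimate in this section involves only the supports of $\phi_1,\phi_2$ and finitely many of their derivatives. This will give the last assertion of Proposition \ref{Covariance}.

\subsection{Error Term}

As in \cite{ILS}, the main term of $\cR$ comes from the principal character. For the other characters, we replace the Riemann Hypothesis by a mean value estimate. Let $W_1,W_2$ be smooth functions supported in $[\frac12,2]$, let $D\leq q^{O(1)}$ be an integer, and put
\begin{align*}
\cM(\chi,t)&=\sum_{(u,D)=1}\frac{\mu(u)\chi(u)}{u^{1/2+it}}W_1\Big(\frac uU\Big),&\cS(\chi,t)&=\sum_v\frac{\chi(v)}{v^{1/2+it}}W_2\Big(\frac vV\Big).
\end{align*}

\begin{lem}\label{LargeValues}
Let $\delta>0$ be small enough in terms of $\eta$ and $\Theta$. Suppose that $Q,T\geq1$ and
$$U\ll q^{19/28-\eta},\qquad UV\ll q^{1-\eta},\qquad QT\ll UVq^{2\delta-1/2}.$$
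Then, for some $A$,
$$\sum_{k\leq Q}\ \sideset{}{^*}\sum_{\chi\bmod k}\int_{-T}^T|\cM(\chi,t)\cS(\chi,t)|^2\,dt\ll UVq^{-\delta}\,\|W_1\|_{C^A}^2\|W_2\|_{C^A}^2,$$
where the range $|t|\leq q^{\delta/2}$ is omitted when $k=1$.
\end{lem}

\begin{proof}
We express $\cM$ and $\cS$ by Mellin inversion in terms of $L(s,\chi)^{-1}$ and $L(s,\chi)$. Because of the omitted range, the pole of $\zeta(s)$ makes a negligible contribution. Put $Y=UV$.

Suppose first that $Y\leq q^{6/7-\eta/2}$. Let $\sigma(\chi,t)$ be the maximum of $\frac12$ and the real parts of the zeros $\rho$ of $L(s,\chi)$ with $|\im\rho-t|\leq q^\eps$. Littlewood's argument \cite[Theorem 14.2]{Ti} is local, and it gives $L(s,\chi)^{\pm1}\ll q^\eps$ for $\re s\geq\sigma(\chi,t)+\eps$ and $|\im s-t|\leq\frac12q^\eps$. The Euler factors at the primes dividing $D$ contribute $O(q^\eps)$. Moving the contours, we find
$$|\cM(\chi,t)\cS(\chi,t)|^2\ll q^\eps\,Y^{2\sigma(\chi,t)-1}.$$
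We have $Q^2T\ll Y^2q^{4\delta-1}\leq Y^{5/6}q^{4\delta-7\eta/12}$, and hence $(Q^2T)^{12/5}\ll Y^2q^{-\eta}$. By \eqref{density}, the pairs $(\chi,t)$ with $\sigma(\chi,t)\geq\sigma$ have total measure $O(q^\eps(Y^2q^{-\eta})^{1-\sigma})$. For $\sigma=\frac12$ this bound is trivial. Since $\sigma(\chi,t)\leq\Theta$ by Theorem \ref{QRH}, the sum is $O(Yq^{\eps-\eta(1-\Theta)})$.

Suppose now that $Y>q^{6/7-\eta/2}$. Then $V\gg q^{5/28}$, and the dual length $V^*=q^\eps QT/V$ satisfies
$$V^*\ll Uq^{3\delta-1/2}\ll Vq^{3\delta-\eta}.$$
In the integral for $\cS$, we move the contour far to the left and apply the functional equation of $L(s,\chi)$. The terms $v>V^*$ of the dual series are negligible. For the other terms we return to the critical line, where the factor in the functional equation has modulus $1$. After conjugating, we obtain
$$|\cS(\chi,t)|\ll\int_\R|\widetilde W_2(i\tau)|\,\Big|\sum_{v\leq V^*}\frac{\chi(v)}{v^{1/2+it+i\tau}}\Big|\,d\tau$$
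up to a negligible error, where $\widetilde W_2$ is the Mellin transform. We multiply by $\cM$ and apply \eqref{largesieve}. The sum is $\ll q^\eps(Q^2T+UV^*)\ll Yq^{5\delta-\eta}$.
\end{proof}

Fix such a $\delta$, and a smooth function $W_0$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. We write $z=\sqrt{n_1n_2}/(c\hq)$, and $R_c(n)$ for the Ramanujan sum.

\begin{lem}\label{ErrorLem}
We have $\cR=\cR_0+o(1)$, where
$$\cR_0=\frac1{\hq}\sum_{c\geq1}\frac1{c\,\varphi(c)}\sum_{n_1,n_2}\frac{b_1(n_1)b_2(n_2)}{\sqrt{n_1n_2}}R_c(n_1)R_c(n_2)\,J_1(2z)W_0(zq^{-\delta}).$$
\end{lem}

\begin{proof}
Using $J_1(2z)\ll z$, Weil's bound and $|R_c(n)|\leq(c,n)$, we discard the terms with $c>q^{20}$ in both sums, and those with $q\mid c$ in $\cR_0$. Put $G_\chi(n)=\sum_{x\bmod c}\chi(x)e(nx/c)$. Then
$$S(n_1,\overline qn_2;c)=\frac1{\varphi(c)}\sum_{\chi\bmod c}\chi(q)G_\chi(n_1)G_\chi(n_2).$$
Thus $\cR-\cR_0$ consists of the non-principal characters with the weight $J(z)=J_1(2z)$, and of the principal characters with the weight $J(z)=J_1(2z)(1-W_0(zq^{-\delta}))$.

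We localize to $c\in(C,2C]$, and smoothly to $n_i\asymp N_i$ by weights $W(n_i/N_i)$. Then $z\asymp X$, where $X=\sqrt{N_1N_2}/(C\hq)$. On this range, Mellin inversion gives $J(z)=\int j(t)z^{-2it}\,dt$ with
$$j(t)\ll\min(X,X^{-1}).$$
For $X\geq1$, this bound follows from the asymptotic expansion of $J_1$ and the first and second derivative tests. Integrating by parts, $j(t)$ is negligible for $|t|>T:=q^\eps(1+X)$. For the principal characters we have $X\gg q^\delta$, so that $j(t)$ is also negligible for $|t|\leq q^{\delta/2}$.

If $\chi$ is induced by the primitive character $\chi^*$ of conductor $k$, then
$$G_\chi(n)=\tau(\chi^*)\sum_{g\mid(n,c/k)}g\,\mu\Big(\frac c{kg}\Big)\chi^*\Big(\frac c{kg}\Big)\overline{\chi^*}\Big(\frac ng\Big),\qquad|\tau(\chi^*)|=\sqrt k.$$
There are $O(C/kg)$ values of $c$ divisible by $kg$. By the Cauchy--Schwarz inequality, the localized sum is therefore
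\begin{align}\label{local}
\ll q^\eps\min(X^2,1)\Big(\frac{I_1I_2}{N_1N_2}\Big)^{1/2},
\end{align}
where
$$I_i=\sum_{g\leq q}\ \sum_{k\leq2C/g}\ \sideset{}{^*}\sum_{\chi\bmod k}\int_{-T}^T\Big|\sum_n\frac{b_i(gn)\chi(n)}{n^{1/2+it}}W\Big(\frac{gn}{N_i}\Big)\Big|^2dt,$$
with the range $|t|\leq q^{\delta/2}$ omitted when $k=1$. The large sieve gives $I_i\ll q^\eps(C^2T+N_i)$. Since $\min(X^2,1)C^2T\ll q^\eps(CX)^2\ll N_iq^{\eps-\eta}$, we get
\begin{align}\label{trivialI}
\min(X^2,1)\,I_i/N_i\ll q^\eps\big(q^{-\eta}+\min(X^2,1)\big).
\end{align}
This saves a power of $q$ in \eqref{local} if $X\leq q^{-\delta}$.

Suppose that $X>q^{-\delta}$, and let $N_i$ be the larger of $N_1,N_2$. Then $CT\ll N_iq^{2\delta-1/2}$. In \eqref{defb}, the condition $g\mid uv$ means that $u=g_1u'$ and $v=g_2v'$, with $g_1g_2=g$ and $(u',g_2)=1$. We fix $d,e,g_1$, localize $u'$ and $v'$ smoothly, and separate them by Mellin inversion. This writes the sum over $n$ in $I_i$ as a superposition of products $\cM\cS$ with $U\ll q^{19/28-\eta}$ and $UV\asymp N_i/g$. The total mass is $O(q^\eps)$, even when weighted by the $C^A$ norms of $W_1$ and $W_2$. The twist \eqref{twist} only changes $g$ by a bounded factor and inserts a factor $\chi(l)l^{-it}$ with $l\mid\ell$.

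Lemma \ref{LargeValues} with $Q=2C/g$ now gives $I_i\ll N_iq^{\eps-\delta}$. Using \eqref{trivialI} for the other index, we see that \eqref{local} is $O(q^{\eps-\delta/2})$. There are $O(\cL^3)$ localized sums, and the lemma follows.
\end{proof}

\subsection{Main Term}

Put $\hat\phi(x,y)=\iint\phi^+(p,r)e^{py-rx}\,dp\,dr$. For a function $G$ of $x_1,x_2,y_1,y_2$, we write
$$\mathcal I(G)=\frac1{(2\pi i)^4}\int\hat\phi_1(x_1,y_1)\hat\phi_2(x_2,y_2)\,G\,dx_1\,dx_2\,dy_1\,dy_2,$$
the integral being over $\re x_1=1$, $\re x_2=2$ and $\re y_1=\re y_2=3$. We take
$$G(x_1,x_2)=e^{x_1+x_2-y_1-y_2}\Big(\frac1{(y_1-x_1)(y_2-x_2)}+\frac1{(x_1+x_2)(y_1+y_2)}\Big).$$
The next lemma confirms, for our test functions, the prediction of the ratios conjecture (see \cite{CS}).

\begin{lem}\label{MainTermLem}
If $\delta$ is small enough, then
$$\cD\to1_{\ell=1}\,\mathcal I\big(G(x_1,x_2)\big),\qquad\cR_0\to1_{\ell=1}\,\mathcal I\big(G(-x_1,x_2)+G(x_1,-x_2)\big).$$
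\end{lem}

\begin{proof}
Write $\alpha=x/\cL$ and $\beta=y/\cL$. For $\re y>\re x>0$, Laplace inversion gives
\begin{align}\label{Mellin}
k(m,n)=\frac1{(2\pi i)^2}\iint\hat\phi(x,y)\frac{2y\,e^{x-y}}{y^2-x^2}\Gamma(1+\alpha)P(\beta)\,n^{-\alpha}m^{-\beta}\,dx\,dy.
\end{align}
We may therefore replace $k(m,n)$ by $n^{-\alpha}m^{-\beta}$ and integrate at the end. Then \eqref{defb} becomes a product over all primes, whose factor at $\varpi^i\,\|\,n$ is
$$\begin{cases}1-\varpi^{-1-\alpha-\beta}+\varpi^{-1-2\beta}&i=0,\\ \varpi^{-(i-1)\alpha}(\varpi^{-\alpha}-\varpi^{-\beta})(1-\varpi^{-1-\alpha-\beta})&i\geq1.\end{cases}$$
The twist \eqref{twist} changes only the factors at $\varpi\mid\ell$. Comparing Euler products, $\cD$ becomes $\cZ(\alpha_1,\alpha_2)\cA$, where
$$\cZ(\alpha_1,\alpha_2)=\frac{\zeta(1+\alpha_1+\alpha_2)\zeta(1+\beta_1+\beta_2)\zeta(1+2\beta_1)\zeta(1+2\beta_2)}{\prod_{i,j}\zeta(1+\alpha_i+\beta_j)}$$
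and $\cA$ is an Euler product converging absolutely and uniformly for $\re\alpha_i,\re\beta_i\geq0$. When all the shifts are zero, $b_1(n)=\sqrt\ell\,1_{n=\ell}$ and $b_2(n)=1_{n=1}$. Hence $\cA$ takes the value $1_{\ell=1}$ at the origin.

For $\cR_0$, we write
$$J_1(2z)W_0(zq^{-\delta})=\frac1{2\pi i}\int\widetilde J(s)z^{-1-2s}\,ds,\qquad\widetilde J(s)=2\int_0^\infty J_1(2z)W_0(zq^{-\delta})z^{2s}\,dz.$$
For $-\frac18\leq\re s\leq0$, integration by parts gives $\widetilde J(s)\ll_Aq^\delta(1+|s|q^{-\delta})^{-A}$, and also
$$\widetilde J(s)=\frac{\Gamma(1+s)}{\Gamma(1-s)}+O\big((1+|s|)q^{-\delta/2}\big).$$
Then $\cR_0$ becomes
\begin{align}\label{R0int}
\frac1{2\pi i}\int_{(-1/2\cL)}\widetilde J(s)\,\hq^{\,2s}\sum_{c\geq1}\frac{c^{2s}}{\varphi(c)}\prod_{i=1}^2\Big(\sum_n\frac{b_i(n)R_c(n)}{n^{1+s}}\Big)\,ds.
\end{align}
The series is an Euler product. For $-\frac18\leq\re s\leq0$, its factor at $\varpi\nmid\ell$ is
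\begin{multline*}
1+\frac1\varpi\sum_{i=1}^2\big(\varpi^{-2\beta_i}-\varpi^{-\alpha_i-\beta_i}+\varpi^{-\alpha_i-s}-\varpi^{-\beta_i-s}\big)\\+\frac1\varpi\prod_{i=1}^2\big(\varpi^{-\alpha_i}-\varpi^{-\beta_i}-\varpi^{s}\big)+O(\varpi^{-3/2}).
\end{multline*}
The series is thus equal to
$$\cA'\,\cZ(\alpha_1,\alpha_2)\,\zeta(1-2s)\prod_{i=1}^2\frac{\zeta(1+\alpha_i+s)\zeta(1+\beta_i-s)}{\zeta(1+\alpha_i-s)\zeta(1+\beta_i+s)},$$
with $\cA'$ holomorphic and bounded in this region. At the origin, the Euler factor of the series at $\varpi$ is a multiple of $1-R_\varpi(\ell)/(\varpi-1)$. It equals $(1-1/\varpi)^{-1}$ if $\varpi\nmid\ell$, and it vanishes otherwise. So $\cA'$ also takes the value $1_{\ell=1}$ there.

We move the contour in \eqref{R0int} to $\re s=-\min(\frac18,\frac{1-\Theta}2)$. By Theorem \ref{QRH}, the only poles crossed are at $s=-\alpha_1$ and $s=-\alpha_2$. For small $\delta$, the new integral is bounded by a negative power of $q$ times a polynomial in the $|x_i|$ and $|y_i|$. The residue at $s=-\alpha_1$ is $\widetilde J(-\alpha_1)e^{-2x_1}\cZ(-\alpha_1,\alpha_2)\cA'$, and the other residue is symmetric.

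On our contours, the three functions $\cZ(\alpha_1,\alpha_2)$, $\cZ(-\alpha_1,\alpha_2)$ and $\cZ(\alpha_1,-\alpha_2)$ are bounded by a polynomial in the $|x_i|$ and $|y_i|$, uniformly in $q$. Moreover, pointwise,
$$\cZ(\alpha_1,\alpha_2)\prod_{i=1}^2\frac{2y_i\,e^{x_i-y_i}}{y_i^2-x_i^2}\to\frac{e^{x_1+x_2-y_1-y_2}(x_1+y_2)(x_2+y_1)}{(y_1-x_1)(y_2-x_2)(x_1+x_2)(y_1+y_2)}=G(x_1,x_2),$$
and the same holds with the sign of $x_1$ or $x_2$ changed. The lemma follows from \eqref{Mellin} by dominated convergence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Covariance}]
We have $\mathcal I(G(-x_1,-x_2))=0$. Indeed, moving all four contours to the right by $\xi$ crosses no pole, and by \eqref{support} it makes the integral $\ll e^{-6\eta\xi}\xi^{O(1)}$. A direct calculation gives
\begin{multline*}
\sum_{\epsilon_1,\epsilon_2=\pm1}\epsilon_1\epsilon_2\,G(\epsilon_1x_1,\epsilon_2x_2)\\=\prod_{i=1}^2\int_1^\infty2\sinh(px_i)e^{-py_i}\,dp+\iint_\Sigma\prod_{i=1}^22\sinh(rx_i)e^{-py_i}\,dp\,dr.
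\end{multline*}
Put $n(\phi)=\int_1^\infty\phi(p,p)\,dp$. By \eqref{DminusR}, Lemmas \ref{ErrorLem} and \ref{MainTermLem}, and Laplace inversion,
$$\E\big(\lambda_f(\ell)\Psi[K_{\phi_1}]\Psi[K_{\phi_2}]\big)\to1_{\ell=1}\Big(n(\phi_1)n(\phi_2)+\iint_\Sigma\phi_1\phi_2\Big).$$
Now take $\phi_2$ supported in $1<p<2$, $|r|>1$, with $n(\phi_2)=1$. Then $\Psi[K_{\phi_2}]=1+o(1)$ by Lemma \ref{HLem}(1). Hence $\E(\lambda_f(\ell)\Psi[K_{\phi}])\to1_{\ell=1}n(\phi)$, and likewise $\E\lambda_f(\ell)\to1_{\ell=1}$. Since $H[\phi]=\int_0^1\phi(p,p)\,dp+n(\phi)-\Psi[K_\phi]$, the proposition follows.
\end{proof}

\section{The Quadratic Relation}\label{section-quadratic}

\subsection{Constraints on the Multiple Zeros}

Let $\cB$ be the set of odd forms with $L'(\frac12,f)=0$. In order to remove the harmonic weights later, we fix $\Xi\geq2$ and put
$$w_f=\prod_{\varpi\leq\Xi}\ \sum_{i\geq0}\frac{\lambda_f(\varpi^{2i})}{\varpi^i},\qquad\Delta=\limsup_{q\to\infty}\E(w_f1_\cB).$$
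Each factor of $w_f$ is $1-\varpi^{-2}$ times an Euler factor of $L(1,\mathrm{sym}^2f)$, so $w_f$ is positive and bounded. Its expansion in the $\lambda_f(n^2)$ converges uniformly. Hence Proposition \ref{Covariance} gives $\E(w_fH[\phi]^2)\to\|\iota\phi\|^2$.

By the uniform bound in Proposition \ref{Covariance} and a diagonal argument, we can choose a sequence of primes along which $\E(w_f1_\cB)\to\Delta$ and all the limits
$$\nu(\iota\phi_1,\iota\phi_2):=\lim\E\big(w_f1_\cB H[\phi_1]H[\phi_2]\big)$$
exist. This defines a symmetric bilinear form $\nu$ on $\cV$ with
\begin{align}\label{nu}
0\leq\nu(X,X)\leq\|X\|^2,\qquad\nu(\one,\one)=\Delta.
\end{align}

We now define the functions to which $\nu$ will be applied. Put $j=\frac13$ and $f_\sigma(r)=r1_{|r|<\sigma}$, and let $\kappa>0$. For $(p,r)\in\Sigma$ and $-j<z<j$, let
\begin{align*}
A(p,r)&=3\kappa\int_0^j\!\!\int_0^jf_\sigma(r)\,1_{|p-2+v|<\sigma+v}\,dv\,d\sigma,\\
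B(p,r)&=3\kappa\,1_{0<v<j}\int_0^j\!\!\int_{r-\sigma-v}^{r+\sigma+v}f_\sigma(t)\,dt\,d\sigma&&\text{where }v=2-p,\\
X_z(p,r)&=1_{0<v<j}\,1_{1-r<z+v}&&\text{where }v=2-p,\\
Y_z(p,r)&=1_{0<\sigma<j}\,f_\sigma(r)&&\text{where }\sigma=z+p-1.
\end{align*}
The functions $B$ and $X_z$ are supported in $\frac53\leq p\leq2$, and $Y_z$ is supported in $1\leq p\leq\frac53$. Outside $\Omega$, we have $A(p,r)=\kappa r(\frac73-p)_+$. This section is devoted to the following analogues of \eqref{linear} and \eqref{quadratic}.

\begin{prop}\label{Constraints}
\begin{enumerate}
\item If $\gamma\in L^2[1,2]$ and $X\in\cV$, then
$$\nu(r\gamma,X)=\Big(\int p\gamma(p)\,dp\Big)\nu(\one,X).$$
\item If $\gamma\in L^2[1,\infty)$ satisfies $\gamma(p)=\kappa(\frac73-p)_+$ for $p>2$, then $r\gamma-A\in\cV$ and
$$\Delta\int p\gamma(p)\,dp=\nu(\one,r\gamma-A+B)+3\kappa\int_{-j}^j\nu(X_z,Y_z)\,dz.$$
\end{enumerate}
\end{prop}

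\subsection{Factoring the Long Terms}

Fix a smooth function $\rho_1$ equal to $0$ on $(-\infty,\frac34]$ and to $1$ on $[\frac78,\infty)$. Fix also an even test function $\rho_2$ equal to $1$ on $[-\frac98,\frac98]$ and supported in $[-\frac65,\frac65]$.

\begin{lem}\label{Identity}
Let $F(p,b,r)$ be a test function, odd in $r$, and supported in
$$1<p<2,\qquad0<b<\tfrac34,\qquad p+b<\tfrac{12}5,\qquad|r|<\tfrac12.$$
Define
\begin{align*}
A_F(p,r)&=\int\big(F(p-b,b,r)+F(p+b,b,r)\big)\,db,\\
B_F(p,r)&=\int\big(F(p,b,r+b)+F(p,b,r-b)\big)\,db,\\
\Phi(p,r';p',r)&=F(p,p'-r',r)-F(p,p'+r',r).
\end{align*}
Then
$$H[A_F]=H[B_F]+(H\otimes H)[\rho_1(p')\rho_2(r')\Phi]+\mathcal E,\qquad\E|\mathcal E|=o(1).$$
\end{lem}

\begin{proof}
We compute $(H\otimes H)[\Phi]=\int\Phi\,H(p,r')H(p',r)$ in two ways. The support of $H(p,r')$ restricts this integral to $p'<\frac52$.

We first expand $H(p,r')$ by \eqref{defH}. Since $b-p<1$, the term $\delta(p-r')$ gives
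\begin{align}\label{first}
\iiint F(p,b,r)H(p+b,r)\,dp\,db\,dr-\iint F(p,b,b-p)\,dp\,db.
\end{align}
Since $a$ is odd, the other term gives
\begin{align}\label{second}
-\iiint F(p,b,r)\int_0^\infty h(p-u)\big(\theta(b+u,r)+\theta(b-u,r)\big)\,du\,dp\,db\,dr,
\end{align}
where
$$\theta(c,r)=\int a(t)H(c+t,r)\,dt=a(r-c)-\int_0^\infty\Big(\int a(t)h(c-v+t)\,dt\Big)a(r-v)\,dv.$$
By Lemma \ref{PsiLem}(2), the inner integral is $\delta(c-v)$ plus a distribution of size $O(\cL^{-100})$ which does not depend on $f$. The latter contributes $\Psi[K]$ to \eqref{second}, where $K$ vanishes for $p\geq2$ and $\|K\|_{C^{100}}\ll\cL^{-100}$ on the support of $h(p)a(r)$. By Lemma \ref{PsiLem}(1), this can be absorbed in $\mathcal E$.

We may thus replace $\theta(c,r)$ by $1_{c<0}\,a(r-c)$. Only $\theta(b-u,r)$ with $u>b$ remains. After the substitutions $u\mapsto u+b$ and $r\mapsto-r$, the expression \eqref{second} becomes
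$$\iiint F(p,b,r)H(p-b,r)\,dp\,db\,dr-\iint F(p,b,p-b)\,dp\,db.$$
We add this to \eqref{first}. The double integrals cancel because $F$ is odd in $r$, and what remains is $H[A_F]$.

For the second computation, we write
$$\Phi=(1-\rho_1)\Phi+\rho_1(1-\rho_2)\Phi+\rho_1\rho_2\Phi.$$
On the support of the first term, $H(p',r)=\delta(p'-r)$, and $\rho_1(r)=0$ for $|r|<\frac12$. This term therefore gives $H[B_F]$. In the second term, we integrate over $(p,r')$ with Lemma \ref{HLem}(1). Up to a negligible error, we obtain $H[\phi]$, where $\phi$ does not depend on $f$ and has derivatives $O(\cL^{-100})$. This is absorbed in $\mathcal E$ by Lemma \ref{PsiLem}(1).
\end{proof}

\subsection{Passing to the Limit}

\begin{proof}[Proof of Proposition \ref{Constraints}]
For a test function $\gamma$ supported in $(1,2)$, part (1) follows from Lemma \ref{HLem}(2) applied to $r\gamma(p)\rho_2(r)$. The general case follows by continuity. By (1), it is enough to prove (2) for one choice of $\gamma$ on $[1,2]$.

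Fix a smooth increasing function $\vartheta_0$ equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. For small $\eta>0$, put $\vartheta(t)=\vartheta_0(t/\eta)$ and
$$g(v)=\vartheta(v)\vartheta(j-v),\qquad f^\eta_\sigma(r)=r\,\vartheta(\sigma+2\eta-|r|).$$
We apply Lemma \ref{Identity} to
$$F(p,b,r)=3\kappa\,g(2-p)\,\vartheta(b)\int_0^j\vartheta(2+\sigma-p-b)f^\eta_\sigma(r)\,d\sigma.$$
Both $B_F$ and the second term of $A_F$ are supported in $1<p<2$. The first term of $A_F$ is
$$3\kappa\int g(v)\vartheta(p-2+v)\,dv\int_0^j\vartheta(2+\sigma-p)f^\eta_\sigma(r)\,d\sigma.$$
Let $r\gamma_\eta(p)$ be the same expression with $r$ in place of $f^\eta_\sigma(r)$. If $p-|r|\geq2-\eta$, then only $\sigma\geq|r|-\eta$ contributes, and $f^\eta_\sigma(r)=r$ for such $\sigma$. Since $\frac73<\frac{33}{14}$, it follows that
$$\phi_\eta=r\gamma_\eta(p)\rho_2(r)-A_F+B_F$$
is supported in $\Omega\cap\{p>1\}$. For $f\in\cB$, Lemmas \ref{HLem}(2) and \ref{Identity} give
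\begin{align}\label{pointwise}
\int p\gamma_\eta(p)\,dp=H[\phi_\eta]+(H\otimes H)[\rho_1\rho_2\Phi]+\mathcal E+o(1).
\end{align}

The test function $\rho_1\rho_2\Phi$ is supported in $\Omega\times\Omega$. Expanding it in a Fourier series, we write it as a rapidly convergent sum of products of odd test functions supported in $\Omega$. The form $\nu$ extends continuously to the projective tensor product of $\cV$ with itself, that is, to trace class kernels. So we may multiply \eqref{pointwise} by $w_f1_\cB$, average, and pass to the limit term by term.

The support of $\rho_1\rho_2\Phi$ meets neither the diagonal $p=r'\leq1$ nor the diagonal $p'=r$. Its image under $\iota\otimes\iota$ is therefore its restriction to $\Sigma\times\Sigma$. In the coordinates $p=2-v$, $r'=1-x$ and $p'=1+y$, this restriction is $F(2-v,x+y,r)$. Substituting $\sigma=z+y$, it becomes
\begin{align}\label{kernel}
3\kappa\,\vartheta(x+y)\int_{-j}^j\big[g(v)\vartheta(z+v-x)\big]\,\big[1_{0<z+y<j}\,f^\eta_{z+y}(r)\big]\,dz.
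\end{align}

We now let $\eta\to0$. The two brackets converge boundedly in $L^2(\Sigma)$ to $X_z$ and $Y_z$. For $x,y\geq0$, we can write
$$1-\vartheta(x+y)=1_{x\leq\eta}\int_\R\xi(t)e^{itx/\eta}e^{ity/\eta}\,dt$$
with a fixed integrable function $\xi$. Removing the factor $\vartheta(x+y)$ from \eqref{kernel} therefore changes it by $O(\sqrt\eta)$ in trace norm. Finally, $\gamma_\eta$ converges in $L^2$ to a function $\gamma$ which equals $\kappa(\frac73-p)_+$ for $p>2$, and $\iota\phi_\eta\to r\gamma-A+B$ in $\cV$. This proves (2).
\end{proof}

\section{Proof of Main Results}\label{section-proof}

\subsection{Bounding $\Delta$}

We choose $c=\frac3{10}$, $\kappa=\frac{17}{10}$ and
$$\gamma(p)=\begin{cases}cp&1\leq p\leq2,\\ \kappa(\frac73-p)_+&p>2.\end{cases}$$
Before applying Proposition \ref{Constraints}(2), we shorten $X_z$ by removing the part which is already determined by Proposition \ref{Constraints}(1). Put $m(u)=u-u^2/2$ for $u\geq0$ and $m(u)=0$ for $u<0$, so that $\int_0^1r1_{1-r<u}\,dr=m(u)$ for $u\leq1$. Define
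\begin{align*}
X_z^\perp(2-v,r)&=X_z(2-v,r)-3r\,m(z+v)\,1_{0<v<j},\\
C(1+y,r)&=9\kappa\int_0^j\!\!\int_0^j(2-v)\,m(\sigma+v-y)f_\sigma(r)\,dv\,d\sigma.
\end{align*}
Proposition \ref{Constraints}(1) gives $3\kappa\int\nu(X_z-X_z^\perp,Y_z)\,dz=\nu(\one,C)$. So, if we put
$$\psi=\Big(1-\int p\gamma(p)\,dp\Big)\one+r\gamma-A+B+C,$$
then Proposition \ref{Constraints}(2) reads
$$\Delta=\nu(\one,\psi)+3\kappa\int_{-j}^j\nu(X_z^\perp,Y_z)\,dz.$$

By \eqref{nu}, we have $2\nu(\one,\psi)\leq\Delta+\|\psi\|^2$. Also, $X_z^\perp$ and $Y_z$ are orthogonal, as their supports are disjoint. For every $t>0$, we then have
$$4\nu(X_z^\perp,Y_z)\leq\nu(tX_z^\perp+t^{-1}Y_z,\,tX_z^\perp+t^{-1}Y_z)\leq t^2\|X_z^\perp\|^2+t^{-2}\|Y_z\|^2.$$
Optimizing in $t$, we conclude that
\begin{align}\label{bound}
\Delta\leq\|\psi\|^2+3\kappa\int_{-j}^j\|X_z^\perp\|\,\|Y_z\|\,dz.
\end{align}

\begin{lem}\label{NormLem}
We have $\|\psi\|^2<0.09401$.
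\end{lem}

\begin{proof}
We expand the square in $\R\one\oplus L^2(\Sigma)$. First,
$$\Big(1-\int p\gamma\Big)^2+\|r\gamma\|^2=\Big(1-\frac{7c}3-\frac{19\kappa}{162}\Big)^2+\frac{7c^2}9+\frac{\kappa^2}{243}<0.092017.$$

For $r\geq0$, the inner integral in $B$ is $\frac12(\sigma^2-(r-\sigma-v)^2)_+$. It is supported in $r\leq3j=1$, and its integral against $r$ is $2(\sigma+v)\sigma^3/3$. Hence
$$\langle r\gamma,A-B\rangle=\kappa\int_0^j\!\!\int_0^j\sigma^3\int_{|p-2+v|<\sigma+v}\big(\gamma(p)-\gamma(2-v)\big)\,dp\,dv\,d\sigma.$$
The inner integral would vanish if $\gamma(p)$ were equal to $cp$ throughout. It is therefore equal to $\int_0^\sigma(\kappa(j-t)-c(2+t))\,dt$, and we get
$$\langle r\gamma,A-B\rangle=\frac{7\kappa(\kappa-11c)}{180}\,j^6.$$
Next, $\int_0^u(1+y)m(u-y)\,dy=u^2/2-u^4/24\leq u^2/2$. With $2-v\leq2$, this gives
$$\langle r\gamma,C\rangle\leq3\kappa c\int_0^j\!\!\int_0^j\sigma^3(\sigma+v)^2\,dv\,d\sigma=\frac9{20}\kappa c\,j^6.$$

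The functions $A,B,C$ are non-negative, and $B$ and $C$ have disjoint supports. Hence $\|A-B-C\|^2\leq\|A\|^2+\|B\|^2+\|C\|^2$. We have
$$A(p,r)\leq\kappa r(j-r)_+,\qquad\int A(p,r)\,dp=\kappa r(j-r)_+(2j+r),$$
so that $\|A\|^2\leq\kappa^2j^6/12$. For $t=(r-v)/2\in[0,j]$ we have $B(2-v,r)=3\kappa t(j-t)^2$, and $B$ vanishes for other $t$. So $\|B\|^2=2\kappa^2j^6/105$. Finally,
$$C(1+y,r)\leq18\kappa\,r(j-r)_+\int_0^j(j+v-y)_+\,dv,$$
and the Cauchy--Schwarz inequality in $v$ gives $\|C\|^2\leq\kappa^2j^6/6$. Altogether,
\begin{align*}
\|\psi\|^2&<0.092017+\frac1{729}\Big(\frac{7\kappa(11c-\kappa)}{90}+\frac{9\kappa c}{10}+\frac{113\kappa^2}{420}\Big)\\
&<0.092017+0.001987<0.09401.\qedhere
\end{align*}
\end{proof}

\begin{lem}\label{CostLem}
We have $3\kappa\int_{-j}^j\|X_z^\perp\|\,\|Y_z\|\,dz<0.01366$.
\end{lem}

\begin{proof}
Let
$$\Pi(u)=\int_0^u\big(t-3m(t)^2\big)\,dt=\frac{u^2}2-u^3+\frac{3u^4}4-\frac{3u^5}{20}.$$
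Then
$$\|X_z^\perp\|^2=\Pi(z+j)-\Pi(z_+),\qquad\|Y_z\|^2=\frac{j^4-z_+^4}{12}.$$
By the Cauchy--Schwarz inequality, the square of the integral over $z<0$ is at most
$$\frac{j^4}{12}\int_0^ju\,du\int_0^j\frac{\Pi(u)}u\,du=\frac{j^6}{24}\cdot\frac{1713}{400}\,j^5,$$
and the square of the integral over $z>0$ is at most
$$\int_0^j\big(\Pi(z+j)-\Pi(z)\big)\,dz\int_0^j\frac{j^4-z^4}{12}\,dz=\frac{149}{20}\,j^6\cdot\frac{j^5}{15}.$$
The two integrals are thus less than $0.0010037$ and $0.0016745$. Multiplying their sum by $3\kappa=5.1$ gives the result.
\end{proof}

By \eqref{bound} and Lemmas \ref{NormLem} and \ref{CostLem}, we have $\Delta<0.1077$ for every value of $\Xi$.

\subsection{Proof of Theorem \ref{MainThm}}

It remains to remove the harmonic weights. Put $w_f^\infty=L(1,\mathrm{sym}^2f)/\zeta(2)$, so that $\omega_fw_f^\infty=12/q$ and
$$\frac{|\cB|}{|\cF^-(q)|}=(1+o(1))\,\E(w_f^\infty1_\cB).$$
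We use three limits as $q\to\infty$, with the sums taken over $\cF(q)$ and with $m,n$ fixed:
$$\sum_f\omega_f(w_f^\infty)^2\to\zeta(2),\qquad\frac{12}q\sum_f\lambda_f(n^2)\to\frac1n,\qquad\sum_f\omega_f\lambda_f(m)\lambda_f(n)\to1_{m=n}.$$
The first is the second harmonic moment of $L(1,\mathrm{sym}^2f)$ computed by Cogdell and Michel \cite{CoM}. The second follows from the Eichler--Selberg trace formula \cite{Se}, and the third from the Petersson formula. Together, they give
$$\sum_{f\in\cF(q)}\omega_f(w_f^\infty-w_f)^2\to\zeta(2)-\prod_{\varpi\leq\Xi}(1-\varpi^{-2})^{-1}\ll\frac1\Xi.$$
By the Cauchy--Schwarz inequality,
$$\limsup_{q\to\infty}\frac{|\cB|}{|\cF^-(q)|}\leq\Delta+O(\Xi^{-1/2})\leq0.1077+O(\Xi^{-1/2}).$$
Letting $\Xi\to\infty$ completes the proof.

\subsection{Proof of Corollary \ref{coro}}

The Jacobian $J_0(q)$ has dimension $|\cF(q)|$, and it is isogenous to the product of the abelian varieties $A_f$ attached to the Galois orbits of newforms. By the theorem of Gross and Zagier \cite{GZ}, applied as in \cite{KM}, if $L(s,f)$ has a simple zero at $s=\frac12$, then $A_f(\Q)$ has rank at least $\dim A_f$. The rank of $J_0(q)(\Q)$ is therefore at least the number of such $f$. By Theorem \ref{MainThm}, this number is at least $(0.44615+o(1))|\cF(q)|$.

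\end{document}
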